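\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Family Floer cohomology and Stokes's theorem}
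\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid showed that the Floer cohomology groups of a Lagrangian with the fibres
of a smooth torus fibration are governed by a twisted coherent sheaf on the rigid
analytic mirror. A short proof is given, in which the Lagrangian is put in general
position once and only the fibres move. One inequality, obtained from Stokes's
theorem, yields both the compactness of the moduli spaces and the convergence of
their counts. The argument produces a twisted perfect complex, and not only its
cohomology sheaves.
\end{abstract}

\subjclass[2020]{Primary 53D40; Secondary 14J33}
\keywords{Family Floer cohomology, twisted sheaves, mirror symmetry}
\maketitle

\section{Introduction}

\subsection{Overview}

The mirror of a Lagrangian torus fibration $X\to Q$ is a rigid analytic space $Y$
parametrising fibres with unitary local systems \cite{KS}. Fukaya proposed that a
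Lagrangian $L\subset X$ should determine a sheaf on $Y$ through its Floer
cohomology with these objects \cite{F1}, and Abouzaid carried this out for
fibrations without singular fibres \cite{A1}. Two things have to be proved: that
counts of holomorphic strips are analytic functions on $Y$, and that the resulting
local complexes can be patched across the caustics of $L$.

The proof in \cite{A1} perturbs $L$ by a different Hamiltonian over each small
piece of $Q$. Convergence comes from Fukaya's trick \cite{F2} of transporting
almost complex structures by diffeomorphisms which move one fibre to another.
Such diffeomorphisms must be chosen for the differentials, for the continuation
maps, and for their homotopies. The cover is refined at each stage, and all
choices are checked against restriction. The chain level construction is completed
along these lines in \cite{A2}, which also corrects a minor oversight in the
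patching. A second approach appears in \cite{A3}. It uses strips with boundary on
non-Hamiltonian paths of fibres, together with families of perturbations of $L$,
and controls them by a parametrised version of the reverse isoperimetric
inequality of Groman--Solomon and Duval \cite{GS,Du}. For intersecting Lagrangians
this inequality is delicate; see the correction in \cite{CHN}.

We borrow the moving fibres from \cite{A3}, and observe that almost everything
else can be dropped. A generic $L$ meets \emph{every} fibre in a countable set.
The angular $1$-forms near any fibre are therefore cohomologous to forms which
extend to $X$ and vanish on $L$. Applying Stokes's theorem to these extensions
shows that the valuation of the monomial contributed by a strip dominates its
energy (Lemma \ref{lem:estimate}). The region in which this holds depends only on
$L$ and on one almost complex structure, so the cover can be fixed before any
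moduli space is considered. There is then one Lagrangian $L$, one cover, and one
explicit formula defining the differentials, the continuation maps, and all higher
homotopies. No diffeomorphisms are chosen, and no boundary lengths are estimated.

The estimate may be viewed as an infinitesimal form of Fukaya's trick, since it
rests on the openness of the taming condition. It is also close in spirit to
L\^e and Ono's treatment of small changes of flux \cite{LO}. The gerbe and the
use of exponentials of affine functions come from \cite{A1}, as does the idea of
parametrising homotopies by Adams's spaces of paths \cite{Ad}. The algebra of
Section \ref{sec:global} is that of Toledo and Tong \cite{TT}; see \cite{W} for a
modern account.

\subsection{An example}\label{sec:example}

Let $X$ be the $2$-torus with coordinates $(q,\theta)$, fibred by $q$, and let $L$
be the curve $q=\varepsilon\sin 2\pi\theta$, a Hamiltonian perturbation of the
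fibre $F_0$. It meets each fibre in at most two points, and its caustics are
$q=\pm\varepsilon$. There are two rigid strips between $F_0$ and $L$. They have
equal areas, and their boundaries differ by a generator of $H_1(F_0)$. In terms of
the coordinate $\zeta$ on $Y$, the Floer complex near $q=0$ is thus, up to a unit,
\[
  \cO\xrightarrow{\ 1-\zeta\ }\cO .
\]
Setting $\zeta=1$ gives $HF^0\cong HF^1\cong\Lambda$, although the cohomology
sheaf in degree $0$ vanishes. Floer cohomology is therefore recovered by taking
fibres in the derived sense, that is, before passing to cohomology.

\subsection{Statement of the result}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, and
$\pi\colon X\to Q$ a Lagrangian torus fibration with fibres $F_q$, such that
$\pi_2(Q)=0$. Let $\Lambda$ be the Novikov field, in the variable $T$, over an
arbitrary ground field, and $U_\Lambda$ its group of elements of valuation $0$.
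The mirror $Y$ and the gerbe $\alpha_X$ are recalled in Section
\ref{sec:background}.

We make the same assumptions on the closed Lagrangian $L$ as \cite{A1}. First,
$L$ bounds no non-constant holomorphic disc for some tame almost complex structure
$J_L$. Second, $L$ is graded with respect to the fibration. Third, $L$ carries a
$\Pin^+$ structure relative to the background class $\pi^*w_2(Q)$. As in
\cite{A1}, the fibres are given gradings and relative $\Pin^+$ structures which
are pulled back from $Q$, and hence vary continuously with $q$.

\begin{thm}\label{thm:main}
There is a complex $\cL$ of $\alpha_X$-twisted $\cO_Y$-modules with the following
properties.
\begin{enumerate}
\item It is locally quasi-isomorphic to a bounded complex of free modules of
finite rank. In particular, each $\cH^k(\cL)$ is an $\alpha_X$-twisted coherent
sheaf.
\item If $\Lambda_z$ is the skyscraper sheaf at the point $z=(q,b)$, with $q\in Q$
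and $b\in H^1(F_q;U_\Lambda)$, then for all $k$
\[
  H^k\bigl(\cL\otimes^{\mathbf L}\Lambda_z\bigr)\ \cong\
  HF^k\bigl((F_q,b),L;\Lambda\bigr)\ \cong\ \Ext^k\bigl(\Lambda_z,\cL[n]\bigr).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 1.2 of \cite{A1} speaks of the ``dual fibre'' of a twisted coherent sheaf,
without defining the term. What is proved there is that the cohomology sheaves of
local free complexes patch to a twisted sheaf, and that these complexes specialise
to Floer complexes. Theorem \ref{thm:main} gives both assertions, and computes the
derived fibre as well as its dual version. It also gives the global complex, whose
construction is only outlined in \cite{A1}. We do not assert that the underived
fibre of $\cH^k(\cL)$, or its linear dual, is $HF^k$ at every point. By Section
\ref{sec:example}, this is false, for the sheaves of \cite{A1} as for ours.
\end{rem}

\subsection{Scope of the argument}

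The external inputs are the multijet transversality theorem and the basic analysis
of holomorphic strips, which is listed in Section \ref{sec:floer}. No result about
family Floer cohomology or adic convergence is assumed. We do not treat morphisms
between Lagrangians, which are the subject of \cite{A2,A3}, nor fibres which are
singular or bound discs.

\section{Background}\label{sec:background}

\subsection{Lagrangian torus fibrations}

By a \emph{chart} we mean an open set $V\subset Q$, identified by integral affine
coordinates $q$ with a bounded convex subset of $\bR^n$, together with
action-angle coordinates
\[
  (q,\theta)\colon X_V=\pi^{-1}(V)\to V\times\bR^n/\bZ^n,\qquad
  \omega=\sum_a dq_a\wedge d\theta_a .
\]
Invariantly, $\theta$ is a covector at $q$ modulo the integral lattice.

Consider a finite cover by charts $V_l$, of such small diameter that any two which
meet lie in a common affine coordinate patch. All their intersections are then
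convex. On $V_l\cap V_m$ the angle coordinates are related by
\begin{equation}\label{eq:transition}
  \theta^l=\theta^m+df_{lm}(q)
\end{equation}
for smooth functions $f_{lm}=-f_{ml}$. The functions
\[
  \alpha_{lmk}=f_{lm}+f_{mk}-f_{lk}
\]
are \emph{integral affine}, that is, affine with integral differential. They form
a \v{C}ech cocycle with values in the sheaf $\Aff$ of such functions, whose class
does not depend on the choices.

\subsection{The mirror space and twisted sheaves}

The $\Lambda$-points of $Y$ are the pairs $(p,b)$ with $p\in Q$ and
$b\in H^1(F_p;U_\Lambda)$. The differential of an integral affine function $A$ is
an element of $\bZ^n=H_1(F_p;\bZ)$, so $A$ defines an invertible function
\begin{equation}\label{eq:exp}
  \exp(A)(p,b)=T^{A(p)}\,b(dA).
\end{equation}
A \emph{polytope} is a compact subset $P$ of a chart cut out by finitely many
integral affine inequalities. The part $Y_P$ of $Y$ over $P$ is an affinoid
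domain, whose ring of functions $\cO_P$ is the completion of the Laurent
polynomials for the supremum norm. In particular,
\begin{equation}\label{eq:criterion}
  \sum_\nu\pm\exp(A_\nu)\ \text{ converges in $\cO_P$ if }\
  \min_P A_\nu\to+\infty .
\end{equation}

Suppose that polytopes $P_l\subset V_l$ cover $Q$, and write $Y_l=Y_{P_l}$. An
\emph{$\alpha_X$-twisted sheaf} consists of sheaves of $\cO$-modules $\cF_l$ on
$Y_l$, and isomorphisms $\phi_{lm}\colon\cF_l\to\cF_m$ over $Y_l\cap Y_m$, such
that
\begin{equation}\label{eq:twisted}
  \phi_{mk}\circ\phi_{lm}=\exp(\alpha_{lmk})\,\phi_{lk}.
\end{equation}
Up to equivalence, the resulting category depends only on the class of $\alpha$.
Local notions, such as coherence and fibres, are those of the sheaves $\cF_l$.

\section{Local constructions}

\subsection{General position}

Floer cohomology is invariant under Hamiltonian isotopies of $L$, along which we
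transport $J_L$, the grading, and the $\Pin^+$ structure. We may therefore assume
from now on that $L$ satisfies the conclusion of the next result.

\begin{lem}\label{lem:generic}
After a Hamiltonian isotopy of $L$, every point of $Q$ lies in a chart $V$ for
which there are an $\bR^n$-valued $1$-form $\beta$ and an $\bR^n$-valued function
$h$, both defined on all of $X$, such that
\begin{equation}\label{eq:beta}
  \beta|_L=0,\qquad\text{and}\qquad d\theta=\beta+dh\ \text{ on } X_V .
\end{equation}
\end{lem}

\begin{proof}
We first arrange that no fibre has more than $n$ non-transverse intersections with
$L$. Let $\cG\to X$ be the bundle of Lagrangian planes. Let
$Z\subset\cG^{n+1}$ consist of the tuples of planes which lie over a single point
of $Q$, and none of which is transverse to the fibre. This is a finite union of
submanifolds of codimension at least $n^2+n+1$.

Use a Weinstein neighbourhood to deform $L$ to the graph of $dH$, for a small
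function $H$ on $L$. The map which sends a $2$-jet of $H$ to the tangent plane of
this graph is a submersion to $\cG$. The multijet transversality theorem
\cite[Chapter II, Theorem 4.13]{GG} states that, for generic $H$, the map
recording the $2$-jets of $H$ at $n+1$ distinct points is transverse to a given
submanifold. Apply it to the preimages of the strata of $Z$. Since
$\dim L^{n+1}=n^2+n$, these are avoided, as required.

Transverse intersections are isolated, so $L\cap F_q$ is now countable for every
$q$. In a chart about $q$, each coordinate $\theta_a$ therefore omits some value
on $L\cap F_q$. By compactness, it omits an interval on $L\cap X_U$, for some
neighbourhood $U$ of $q$. Choose a function $\psi_a$ on $\bR/\bZ$ of integral $1$
supported in this interval, and a periodic primitive $\eta_a$ of $1-\psi_a$. Let
$\rho$ be a function with compact support in $U$ which equals $1$ on a convex
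neighbourhood $V$ of $q$. Set
\[
  \beta_a=\rho\,\psi_a(\theta_a)\,d\theta_a,\qquad h_a=\rho\,\eta_a(\theta_a).
  \qedhere
\]
\end{proof}

Fix a Riemannian metric on $X$. Since $J_L$ is tame, there are a constant $c>0$
and a $C^0$-neighbourhood $\cJ$ of $J_L$ such that
\begin{equation}\label{eq:tame}
  \omega(\xi,J\xi)\ge 3c\,\bigl(|\xi|^2+|J\xi|^2\bigr)
  \qquad\text{for all } J\in\cJ,\ \xi\in TX .
\end{equation}

\begin{defin}
A chart $V$ as in Lemma \ref{lem:generic} is \emph{small} if, at every point of
$X$,
\begin{equation}\label{eq:small}
  \bigl|\langle p-q,\,d\beta(\xi,\xi')\rangle\bigr|
  \le c\,\bigl(|\xi|^2+|\xi'|^2\bigr)\qquad\text{for all } p,q\in V .
\end{equation}
\end{defin}

Shrinking $V$ without changing $\beta$ shows that every point of $Q$ lies in a
small chart. One such chart is fixed for the rest of this section.

\subsection{Holomorphic strips}\label{sec:floer}

Given $v\in V$ and a function $g$ on $\bR^n/\bZ^n$ such that $v+\nabla g$ takes
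values in $V$, we have a Lagrangian torus
\[
  F_{v,g}=\{q=v+\nabla g(\theta)\}\subset X_V .
\]
Such pairs $(v,g)$ form a convex set. Rescaling $g$ gives a Hamiltonian isotopy
from $F_v$ to $F_{v,g}$, along which we transport the grading and the $\Pin^+$
structure. Only fibres are used to construct $\cL$. The functions $g$ serve to
compute its derived fibres over the caustics.

Let $F(s)=F_{v(s),g(s)}$ be a smooth path of such tori, and $J_{s,t}\in\cJ$ a
family parametrised by the strip $B=\bR\times[0,1]$, with $J_{s,1}=J_L$. Assume
that near each end of $B$ these data are independent of $s$, and the torus is
transverse to $L$. A \emph{strip} is a map $u\colon B\to X$ such that
\begin{equation}\label{eq:strip}
  \partial_tu=J_{s,t}\,\partial_su,\qquad u(s,0)\in F(s),\qquad u(s,1)\in L,\qquad
  \cE(u)=\int_B|du|^2<\infty .
\end{equation}
We use the following standard facts, for single equations and for
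finite-dimensional families of them. See \cite{Fl,FHS,Oh} and
\cite[Sections 8, 9 and 11]{Se}, and \cite[Chapter 8]{FOOO} for orientations with
a background class.
\begin{itemize}
\item[(F1)] A strip converges exponentially to intersection points $x$ at
$-\infty$ and $y$ at $+\infty$. Its linearised operator is Fredholm of index
$\deg x-\deg y$. Once the orientation lines of the intersection points are
trivialised, its determinant line has an orientation $o_u$ which is continuous in
families and multiplicative under gluing.
\item[(F2)] For a constant path of tori, all strips are regular for a generic
family $J_t$. In general, non-constant strips become regular after a generic
perturbation, provided $J_{s,t}$ may be varied freely over a non-empty open subset
of $B$.
\item[(F3)] A sequence of strips with bounded $\cE$ has a subsequence converging to
a broken strip with bubbles. A once-broken strip with rigid regular components is
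the limit of exactly one end of the corresponding $1$-dimensional moduli space.
\end{itemize}

The path $F(s)$ need not be Hamiltonian here: in the usual theory that hypothesis
serves to bound $\cE$, whereas (F3) assumes such a bound. Indeed, rescaling at a
point where the gradient blows up freezes the domain variable, so each bubble is a
holomorphic sphere, a holomorphic disc on a single torus $F(s)$, or a
$J_L$-holomorphic disc on $L$. Breaking takes place where the equation is the
ordinary Floer equation. Since $\pi_2(Q)=0$, both $\pi_2(X)$ and $\pi_2(X,F(s))$
vanish. Together with the choice of $J_L$, this excludes all bubbles.

\subsection{The energy estimate}

Write $\partial u$ for the path $s\mapsto u(s,0)$. The \emph{area of $u$ at
$p\in V$} is
\begin{equation}\label{eq:area}
  \cA_u(p)=\int_Bu^*\omega+\int_{\partial u}\langle p-q,\,d\theta\rangle .
\end{equation}
This is an affine function of $p$, with differential $\int_{\partial u}d\theta$,
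and it is additive under concatenation of strips. The form
$\langle q-p,d\theta\rangle$ is a primitive of $\omega$ on $X_V$. By Stokes's
theorem, $\cA_u$ is therefore invariant under homotopies which fix the ends of
$u$, and keep its two sides in $X_V$ and $L$.

\begin{lem}\label{lem:estimate}
Every strip satisfies
\[
  \cA_u(p)\ge c\,\cE(u)-C\qquad\text{for all } p\in V .
\]
The constant $C$ depends on the equation only through upper bounds for
$\sup_s\|g(s)\|_\infty$ and
$\int_\bR\bigl(|\dot v|+|\dot v|^2+\|\dot g\|_\infty\bigr)ds$.
\end{lem}

\begin{proof}
Set $w(s)=p-v(s)$, and consider the functions $G_s=\langle w(s),h\rangle-g(s)$ on
$X_V$. By the boundary condition and Equation \eqref{eq:beta},
\[
  \int_{\partial u}\langle p-q,\,d\theta\rangle
  =\int_{\partial u}\langle w,\beta\rangle
   +\int_\bR dG_s\bigl(\partial_su(s,0)\bigr)\,ds .
\]
The last integrand is $\frac{d}{ds}\bigl[G_s(u(s,0))\bigr]-\dot G_s(u(s,0))$, so
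its integral is bounded by a constant $C_0$ of the required kind. Since $\beta$
vanishes on $L$, Stokes's theorem for the $1$-form $\langle w,u^*\beta\rangle$ on
$B$ gives
\[
  \cA_u(p)\ge\int_B\Bigl(\omega(\partial_su,\partial_tu)
   +\langle w,d\beta(\partial_su,\partial_tu)\rangle
   -\langle\dot v,\beta(\partial_tu)\rangle\Bigr)ds\,dt-C_0 .
\]
The first term of the integrand is at least $3c|du|^2$ by Equation
\eqref{eq:tame}. The second is at least $-c|du|^2$ by Equation \eqref{eq:small}.
The third is at least $-c|du|^2-\|\beta\|_\infty^2|\dot v|^2/4c$.
\end{proof}

\subsection{Moduli spaces}

Almost complex structures near $J_L$ can be written as $J_Le^K$, where $K$ is an
endomorphism of $TX$ which anticommutes with $J_L$.

\begin{defin}
A \emph{Floer datum} $D$ consists of:
\begin{enumerate}
\item a torus $F=F_{v,g}$ transverse to $L$;
\item a smooth family $K(s,t)$ of such endomorphisms, which vanishes if $s\le-1$
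or $t=1$, and equals an $s$-independent family $K^\infty(t)$ if $s\ge1$;
\item for each $x\in F\cap L$, a real affine function $\ell_x$ on $V$ with
$d\ell_x\equiv\theta(x)$ modulo $\bZ^n$.
\end{enumerate}
Write $CF(D)$ for the graded $\Lambda$-vector space with basis $F\cap L$.
\end{defin}

Fix a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,-1]$ and
$1$ on $[1,\infty)$. Given a sequence $I=(D_0,\dots,D_r)$ of data, with $r\ge0$,
and real numbers $\bs=(s_1\le\dots\le s_r)$, define
\begin{equation}\label{eq:data}
\begin{aligned}
  (v(s),g(s))&=(v_0,g_0)+\sum_{a=1}^r\chi(s-s_a)\,(v_a-v_{a-1},\,g_a-g_{a-1}),\\
  K(s,t)&=K_0^\infty(t)+\sum_{a=1}^r(K_a-K_{a-1})(s-s_a,t),
\end{aligned}
\end{equation}
and $J_{s,t}=J_Le^{K(s,t)}$. The first line is a convex combination of the pairs
$(v_a,g_a)$, because $\chi(s-s_a)$ is non-increasing in $a$. The lengths of our
sequences will be bounded, and all $K_a$ are taken so small that $J_{s,t}\in\cJ$.
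Three properties can be read off from Equation \eqref{eq:data}:
\begin{itemize}
\item[(a)] If $s_a=s_{a+1}$, the datum $D_a$ cancels, leaving the equation for the
sequence without $D_a$.
\item[(b)] If $s_{a+1}-s_a>2$, the equation is the concatenation of those for
$(D_0,\dots,D_a)$ and $(D_a,\dots,D_r)$.
\item[(c)] The constant in Lemma \ref{lem:estimate} can be chosen independently
of $\bs$.
\end{itemize}

For $x\in F_0\cap L$ and $y\in F_r\cap L$, where $F_a$ now denotes the torus of
$D_a$, let $\cM_I(x,y)$ be the space of pairs $(\bs,u)$, with $u$ a strip from $x$
to $y$, modulo simultaneous translation. Constant strips are discarded if $r=0$.
The expected dimension is $\deg x-\deg y+r-1$. Call $I$ \emph{regular} if these
spaces are cut out transversely for $I$ and all its subsequences.

\begin{lem}\label{lem:regular}
If the sets $F_a\cap L$ are pairwise disjoint, then $I$ is regular for generic
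$K_0,\dots,K_r$. If $(D_0,\dots,D_{r-1})$ is already regular, it suffices to
choose $K_r$ generically.
\end{lem}

\begin{proof}
The first assertion follows from the second by induction. By (F2), a generic
choice of $K_r^\infty$ makes $(D_r)$ regular. For a longer subsequence ending in
$D_r$ there are no constant strips, because $x\ne y$. Varying $K_r$ over
$(-1,1)\times(0,1)$ varies $J_{s,t}$ freely over a translate of this rectangle, so
(F2) applies again.
\end{proof}

\subsection{Convergence and composition}

The \emph{weight} of a strip from $x$ to $y$ is the function
\begin{equation}\label{eq:weight}
  A_u=\cA_u+\ell_x-\ell_y .
\end{equation}
It is integral affine, since $\int_{\partial u}d\theta\equiv\theta(y)-\theta(x)$
modulo $\bZ^n$. Like the area, it is locally constant on moduli spaces and
additive under breaking.

Orient the space of pairs $(\bs,u)$ by
$\partial_{s_1}\wedge\dots\wedge\partial_{s_r}\wedge o_u$, and its quotient
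$\cM_I(x,y)$ by placing the generator $\tau$ of translations first. Each element
of a $0$-dimensional moduli space then has a sign $\epsilon(u)$. Summing over
these rigid elements, define
\begin{equation}\label{eq:mu}
  \mu_{0\dots r}(y)=\sum_x\ \sum_{u\in\cM_I(x,y)}\epsilon(u)\exp(A_u)\,x .
\end{equation}

\begin{prop}\label{prop:MC}
Let $I$ be regular, and $P\subset V$ any polytope. Equation \eqref{eq:mu} defines
an $\cO_P$-linear map $\cO_P\otimes CF(D_r)\to\cO_P\otimes CF(D_0)$ of degree
$1-r$, and
\begin{equation}\label{eq:MC}
  \sum_{a=1}^{r-1}(-1)^a\mu_{0\dots\hat a\dots r}
  +\sum_{a=0}^r(-1)^{(1-a)(r-a)}\mu_{0\dots a}\circ\mu_{a\dots r}=0 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:estimate} and (c), an upper bound for $\min_PA_u$ gives an upper
bound for $\cE(u)$. By (F3) and (b), the part of $\cM_I(x,y)$ satisfying such a
bound is compact up to breaking into strips for consecutive blocks of $I$. Each
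break lowers the total dimension by one. By (a), so does each equality
$s_a=s_{a+1}$.

In dimension $0$, regularity excludes both. Only finitely many rigid elements
therefore have $\min_PA_u$ below a given number, and the series converges by
\eqref{eq:criterion}.

In dimension $1$, the components with a given weight $A$ compactify to a compact
$1$-manifold. Its boundary consists of the rigid elements of weight $A$ on the
faces $s_a=s_{a+1}$, and of the pairs $(u',u'')$ of rigid elements for
$(D_0,\dots,D_a)$ and $(D_a,\dots,D_r)$ with $A_{u'}+A_{u''}=A$. We compute their
signs, writing $\nu$ for an outward vector.

On a face, take $\nu=\partial_{s_a}$, so that
$\partial_{s_a}\wedge\partial_{s_{a+1}}=\nu\wedge(\partial_{s_a}+\partial_{s_{a+1}})$.
Moving $\nu$ to the front expresses the orientation as
\[
  (-1)^{a-1}\epsilon(u)\,\nu\wedge\tau=(-1)^a\epsilon(u)\,\tau\wedge\nu .
\]
At a broken strip, moving $o_{u'}$, which has degree $1-a$, past the $r-a$
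parameters of $u''$ expresses the orientation as
\[
  (-1)^{(1-a)(r-a)}\epsilon(u')\epsilon(u'')\,\tau'\wedge\tau'' .
\]
Here $\tau=\tau'+\tau''$ and $\nu=\tau''$, so $\tau'\wedge\tau''=\tau\wedge\nu$.

The signed count of boundary points vanishes. Multiplying by $\exp(A)$ and summing
over $A$ gives Equation \eqref{eq:MC}.
\end{proof}

For $r=0,1,2$, Equation \eqref{eq:MC} says that $\mu_0$ is a differential, that
$\mu_{01}$ is a chain map, and that $\mu_{01}\mu_{12}$ is homotopic to $\mu_{02}$.

\begin{cor}\label{cor:equivalence}
If $(D_0,D_1)$ is regular and $F_0\cap F_1\cap L=\emptyset$, then $\mu_{01}$ is a
homotopy equivalence over $\cO_P$.
\end{cor}

\begin{proof}
Let $N(s,t)$ be a small generic perturbation supported in $(-1,1)\times(0,1)$, and
define $\mu'_{10}$ using $K_0+N$ in place of $K_0$. Choose a smooth function
$\lambda\colon[0,\infty)\to[0,1]$ which vanishes only at $0$ and equals $1$ on
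$[1,\infty)$. For the sequence $(D_0,D_1,D_0)$, add
$\lambda(s_2-s_1)N(s-s_2,t)$ to the second line of Equation \eqref{eq:data}.

If $s_1<s_2$, a constant strip would lie in $F_0\cap F_1\cap L$. There are thus
none, and (F2) gives regularity. If $s_1=s_2$, we have the translation invariant
equation of $D_0$. It is regular, and its solutions of index $0$ are the constant
strips, which have weight $0$ and count to the identity. The proof of Proposition
\ref{prop:MC} now gives $\mu_{01}\mu'_{10}\simeq\id$. The sequence $(D_1,D_0,D_1)$,
perturbed by $\lambda(s_2-s_1)N(s-s_1,t)$, gives $\mu'_{10}\mu_{01}\simeq\id$ in
the same way.
\end{proof}

\subsection{Specialisation}

\begin{lem}\label{lem:fibre}
If $D_0$ is regular and $(p,b)\in Y_P$, the specialisation of
$(\cO_P\otimes CF(D_0),\mu_0)$ at $(p,b)$ has cohomology
$HF^*((F_p,b),L;\Lambda)$.
\end{lem}

\begin{proof}
For a small generic function $g$, the torus $F_1=F_{p,g}$ is transverse to $L$ and
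misses the finite set $F_0\cap L$. By Lemma \ref{lem:regular}, it belongs to a
datum $D_1$ for which $(D_0,D_1)$ is regular. Homotopy equivalences survive
specialisation, so Corollary \ref{cor:equivalence} allows us to replace $D_0$ by
$D_1$.

On $F_1$ we have $\langle p-q,d\theta\rangle=-dg$. A strip from $x$ to $y$
therefore satisfies
\[
  A_u(p)=\int_Bu^*\omega+\kappa(x)-\kappa(y),\qquad
  \text{where }\kappa(x)=g(\theta(x))+\ell_x(p).
\]
Moreover, $dA_u$ is the class $[\partial u]\in H_1(F_1;\bZ)$ obtained by closing
up $\partial u$ with the straight paths from $\theta=0$ to $d\ell_x$ and
$d\ell_y$. By Equation \eqref{eq:exp}, in the basis $T^{\kappa(x)}x$ the
specialised differential counts $u$ with coefficient
$\epsilon(u)\,T^{\int u^*\omega}\,b([\partial u])$. This is the Floer differential
for $(F_1,b)$ and $L$, and $F_1$ is Hamiltonian isotopic to $F_p$.
\end{proof}

\section{From local complexes to a twisted sheaf}\label{sec:global}

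\subsection{Change of chart}

Cover $Q$ by finitely many small charts, with diameters restricted as in Section
\ref{sec:background}. Choose polytopes $P_i$, indexed by a finite totally ordered
set, whose interiors are non-empty and cover $Q$. By the Lebesgue number lemma,
they can be taken so small that $P_i$ and all the polytopes which meet it lie in
one of the charts, which we call $V_i$. For $I=(i_0<\dots<i_r)$, write $P_I$ and
$Y_I$ for the corresponding intersections.

By Sard's theorem, there are distinct points $q_i\in P_i$ whose fibres are
transverse to $L$. Let $CF_i$ be the graded vector space with basis
$F_{q_i}\cap L$. Choose the families $K_i$ in increasing order of $i$, using Lemma
\ref{lem:regular}, so that every $I$ with $P_I\ne\emptyset$ is regular.

If $P_l$ meets $P_I$, then $V_l$ contains $q_i$ for every $i\in I$. Since
intersections of charts are convex, the path in Equation \eqref{eq:data} is the
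same in all such charts $V_l$. The moduli spaces $\cM_I$ and their orientations
are thus independent of the chart, and only the weights remain to be compared.

Write $[f]_q$ for the first order Taylor polynomial of a function $f$ at $q$. For
each $x\in F_{q_i}\cap L$, choose an affine function $\ell_x$ with
$d\ell_x\equiv\theta^i(x)$. Whenever $P_l$ meets $P_i$, set
\[
  \ell^l_x=\ell_x+[f_{li}]_{q_i},
\]
extended affinely to $V_l$. Equation \eqref{eq:transition} gives
$d\ell_x^l\equiv\theta^l(x)$. We obtain Floer data in $V_l$, and hence weights
$A^l_u$ and operations $\mu_I^l$ over $Y_l$.

\begin{lem}\label{lem:change}
If $I$ has first element $i$ and last element $j$, then over
$Y_l\cap Y_m\cap Y_I$
\[
  \exp(\alpha_{lmi})\,\mu^l_I=\mu^m_I\,\exp(\alpha_{lmj}).
\]
\end{lem}

\begin{proof}
For fixed $p$, the differential of the function $q\mapsto[f]_q(p)$ is
$\langle p-q,\,d(\nabla f)\rangle$. Equations \eqref{eq:transition} and
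\eqref{eq:area} therefore give
\[
  \cA^l_u-\cA_u^m=[f_{lm}]_{q_j}-[f_{lm}]_{q_i}.
\]
Since $f_{li}-f_{mi}=f_{lm}-\alpha_{lmi}$, and $\alpha_{lmi}$ is its own Taylor
polynomial, we also have
\[
  \ell_x^l-\ell_x^m=[f_{lm}]_{q_i}-\alpha_{lmi},\qquad
  \ell_y^l-\ell_y^m=[f_{lm}]_{q_j}-\alpha_{lmj}.
\]
Substituting in Equation \eqref{eq:weight} yields
$A^l_u+\alpha_{lmi}=A_u^m+\alpha_{lmj}$.
\end{proof}

\subsection{Patching}

For an admissible open set $W\subset Y_l$, define
\[
  \cL_l(W)=\bigoplus_{I=(i_0<\dots<i_r)}\cO(W\cap Y_I)\otimes_\Lambda CF_{i_0}[-r].
\]
This is a graded sheaf of $\cO$-modules on $Y_l$. For a section $e=(e_I)$, set
\begin{equation}\label{eq:total}
  (\bd_le)_{i_0\dots i_r}=\sum_{a=1}^r(-1)^ae_{i_0\dots\hat\imath_a\dots i_r}
  +\sum_{a=0}^r(-1)^{(1-a)(r-a)}\mu^l_{i_0\dots i_a}(e_{i_a\dots i_r}).
\end{equation}
Write this as $\bd_le=\delta e+\mu\cdot e$. The dot is the \v{C}ech cup product,
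with the Koszul sign obtained by moving the internal degree of the first factor
past the \v{C}ech degree of the second. It is associative, and splitting the first
sum at the shared index gives
$\delta(\mu\cdot e)=\delta\mu\cdot e-\mu\cdot\delta e$, where $\delta\mu$ is the
first sum in Equation \eqref{eq:MC}. Since $\delta^2=0$, that equation yields
\[
  \bd_l^2e=(\delta\mu+\mu\cdot\mu)\cdot e=0 .
\]

Over $Y_l\cap Y_m$, let $\phi_{lm}\colon\cL_l\to\cL_m$ multiply the summand
labelled by $I$ by $\exp(\alpha_{lmi_0})$.

\begin{lem}\label{lem:twisted}
The complexes $\cL_l$ and the maps $\phi_{lm}$ form a complex $\cL$ of
$\alpha_X$-twisted sheaves.
\end{lem}

\begin{proof}
The map $\phi_{lm}$ commutes with the first sum in Equation \eqref{eq:total},
which preserves $i_0$. It intertwines the second sums by Lemma \ref{lem:change}.
Equation \eqref{eq:twisted} is the cocycle identity
$\alpha_{mki}+\alpha_{lmi}=\alpha_{lmk}+\alpha_{lki}$.
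\end{proof}

\begin{lem}\label{lem:perfect}
Projection to the summand $I=(l)$ is a quasi-isomorphism from $\cL_l$ to
$(\cO_{Y_l}\otimes CF_l,\mu^l_l)$.
\end{lem}

\begin{proof}
The projection is a surjective chain map. Filter its kernel by the number of
elements of $I\setminus\{l\}$, which the differential does not decrease. The
associated graded complex is a direct sum, over non-empty sets $I$ not containing
$l$, of the cones of maps from the summand $I$ to the summand $I\cup\{l\}$. Both
summands consist of sections over the same set $W\cap Y_I$, because $W\subset Y_l$.
If $l>i_0$, the map is $\pm\id$. If $l<i_0$, it is $\mu^l_{li_0}$, which is a
homotopy equivalence by Corollary \ref{cor:equivalence}. Every cone is thus
acyclic, and so is the kernel, as the filtration is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the complex $\cL$ of Lemma \ref{lem:twisted}. Part (1) follows from Lemma
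\ref{lem:perfect}, since kernels and cokernels of maps of coherent sheaves are
coherent \cite[Section 9.4.3]{BGR}. At a point $z\in Y_l$, the derived fibre of
$\cL$ is the specialisation of the free complex $\cO_{Y_l}\otimes CF_l$, so Lemma
\ref{lem:fibre} gives the first isomorphism of part (2). Finally, $Y$ is smooth of
dimension $n$, and the Koszul resolution of $\Lambda_z$ in local coordinates is
self-dual up to a shift by $n$. Hence
$\mathbf R\!\operatorname{Hom}(\Lambda_z,\cL[n])\cong\cL\otimes^{\mathbf L}\Lambda_z$,
which gives the second.
\end{proof}

\end{document}
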